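\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Liouville theorems in a half-space]
{Liouville theorems in a half-space for the three-dimensional
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seregin and \v{S}ver\'ak conjectured that mild bounded ancient solutions of
the Navier--Stokes equations in a half-space with the no-slip condition are
zero. We prove this in three dimensions when the normal component of the
velocity decays faster than the inverse fourth power of the distance to the
wall. No decay is required of the tangential components, and none along the
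wall or in time. We also prove the conjecture for solutions that are periodic
along the wall. In that case any dimension, any smooth periodic wall and any
power growth below the linear one are allowed.
\end{abstract}

\maketitle

\section{Introduction}

We study solutions, defined for all negative times, of
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \dv u=0
\quad\text{in }\Omega\times(-\infty,0),\qquad u|_{\partial\Omega}=0,
\end{equation}
mainly for $\Omega=\R^3_+$. We write $x=(x',y)$ and $u=(u',v)$, where $y$ is
the normal coordinate and $v$ the normal velocity. The solutions of interest
are the following ones.

\begin{definition}
A \emph{mild bounded ancient solution} in $\R^3_+$ is a bounded divergence
free field which, from every initial time $t_0<0$, satisfies the integral form
of \eqref{NS} given by the Green function of the Stokes system.
\end{definition}

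We use this notion only through its consequences (M1) and (M2), stated in
Section~2. Our main result is the following.

\begin{theorem}\label{thmA}
Let $u$ be a mild bounded ancient solution in $\R^3_+$. Suppose that
\begin{equation}\label{decay}
|v(x',y,t)|\le Cy^{-N}\qquad\text{for some }N>4
\end{equation}
and all $x'\in\R^2$, $y\ge1$, $t<0$. Then $u\equiv0$.
\end{theorem}

For periodic solutions no decay is needed, and even boundedness can be
dropped.

\begin{theorem}\label{thmB}
Let $n\ge2$. Let $\Omega\subset\R^n$ be a smooth domain which is invariant
under a full lattice of translations in $x'$, with
$\{y>1\}\subset\Omega\subset\{y>0\}$. Let $(u,p)$ be a solution of \eqref{NS},
smooth up to the boundary and periodic under this lattice. Suppose that
$\nabla u$ and $p$ grow at most polynomially, and that
\[
|u(x,t)|\le C\big(1+y+\sqrt{|t|}\,\big)^{\alpha}
\qquad\text{for some }0\le\alpha<1 .
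\]
Then $u\equiv0$. In particular, a mild bounded ancient solution in $\R^3_+$
which is periodic in $x'$ is zero.
\end{theorem}

\noindent\textbf{Remarks.}
Neither theorem restricts the size of the solution, and Theorem~\ref{thmB}
does not restrict the periods. The range $\alpha<1$ is optimal, as the Couette
flow $u=ye_1$ shows. Some condition on the pressure (mildness, or periodicity
of $p$) is necessary in both theorems. Indeed, a pressure $p=f(t)\cdot x'$
drives nonzero bounded shear flows with $v=0$, see \cite{SS10}. We do not claim
that the exponent $4$ is optimal. A version of Theorem~\ref{thmA} with $N=1$
would cover ancient solutions with $|u|\le C/|x|$, which arise from Type~I
singularities on the boundary.

\medskip

The problem comes from boundary regularity. Rescaling a solution near a
singularity produces a nonzero mild bounded ancient solution, either in $\R^3$
or in $\R^3_+$ \cite{KNSS,SS13}. Jia, Seregin and \v{S}ver\'ak \cite{JSS}
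proved that for the Stokes system every bounded ancient solution in a
half-space is a shear flow. The nonlinear counterpart, conjectured in
\cite{SS13}, is that every mild bounded ancient solution in $\R^3_+$ vanishes.
We do not prove this conjecture in full. To our knowledge it is open even in
two dimensions.

The closest earlier results are two-dimensional and assume a scale-invariant
bound on the whole velocity. Seregin \cite{S} assumes bounded kinetic energy.
Giga, Hsu and Maekawa \cite{GHM} assume $|u|\le C|t|^{-1/2}$ and a sign for the
vorticity; see also \cite{BP}. For steady flows there are Liouville theorems
under integrability conditions, for example by Tsai \cite{T} and, for a moving
or permeable wall in the plane, by Sun and Zhang \cite{SZ}. Our hypotheses
allow the tangential velocity to be of order one everywhere, so that its
scale-invariant norms may all be infinite.

Theorem~\ref{thmB} follows from an energy inequality with a backward Gaussian
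weight, in the manner of Giga and Kohn \cite{GK}. The idea that periodicity
makes the energy flux subordinate to the dissipation was used by Gallay and
Slijep\v{c}evi\'c \cite{GS1,GS2} for planar flows on a cylinder without
boundary. For axisymmetric ancient solutions in $\R^3$ that are periodic along
the axis see \cite{LRZ}, and for the steady Stokes system over a rough wall see
\cite{HPZ}.

Energy estimates alone do not seem to give Theorem~\ref{thmA}. During the time
$R^2$ that diffusion needs to cross a layer of thickness $R$, energy can arrive
from a horizontal distance $R^2$. We add a second mechanism. After a small
correction, $u'$ solves a drift-diffusion equation whose source is controlled
by the dissipation. Hence small dissipation near the wall forces small velocity
above it, and by the energy inequality this makes the dissipation smaller
still. Finitely many repetitions show that there is no dissipation at all.

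Section~2 contains some auxiliary lemmas. The periodic case, which is the
easier one, is treated in Section~3. Theorem~\ref{thmA} is proved in
Section~4.

\medskip\noindent\textbf{Notation.}
We write $\nabla'$ for the gradient in $x'$, $\partial^k$ for a space-time
derivative with multi-index $k$, and
\[
\cL=\partial_t+u\cdot\nabla-\Delta .
\]
$A\lesssim B$ means $A\le CB$. Constants may depend on the solution and on
fixed exponents, but not on the scales $R,R',Y,\tau$.

\section{Some auxiliary lemmas}

Let $u$ be a mild bounded ancient solution in $\R^3_+$. By Barker and Seregin
\cite[Theorems 1.3 and 1.4]{BS}, it solves \eqref{NS} classically with a
pressure $p$, and the following hold.
\begin{itemize}
\item[(M1)] All space-time derivatives of $u$ and of $\nabla p$, including
those of order zero, are bounded.
\item[(M2)] $p=p^1+p^2$, where the even extension of $p^1$ lies in
$L^\infty(-\infty,0;BMO(\R^3))$, and $\sup_{x'}|\nabla p^2(x',y,t)|\to0$ as
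$y\to\infty$ for each $t$.
\end{itemize}
A smooth average of $\nabla p^1$ over a ball of radius $r$ is $O(1/r)$.
Therefore (M2) implies:
\begin{equation}\label{avg}
\text{smooth averages of $\nabla p(\cdot,t)$ over $B_r(2re_3)$ tend to $0$ as
$r\to\infty$.}
\end{equation}

\begin{lemma}\label{interp}
Let $g$ be bounded together with all its derivatives in
$\R^3_+\times(-\infty,0)$. For every $k$ and every $\delta\in(0,1)$,
\[
|\partial^kg(z)|\le C\|g\|_{L^2(z+K)}^{1-\delta},\qquad
K=(0,1)^3\times(-1,0).
\]
\end{lemma}

\begin{proof}
Interpolate on $z+K$ between $L^2$ and $H^m$ with $m$ large, and use the
Sobolev embedding.
\end{proof}

In the rest of this section we assume \eqref{decay}. By Lemma~\ref{interp} we
may decrease $N$ slightly, keeping $N>4$, so that
\begin{equation}\label{decay2}
|\partial^kv|\le C_k(1+y)^{-N}\qquad\text{for all }k .
\end{equation}
The pressure can then be recovered from the normal momentum equation alone.

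\begin{lemma}\label{pressure}
Let $\Phi=\int_y^\infty v\,dy$. After adding a function of $t$ to $p$,
\begin{equation}\label{pform}
p=\int_y^\infty\cL v\,dy=(\partial_t-\Delta)\Phi+\int_y^\infty u\cdot\nabla v\,dy .
\end{equation}
In particular $|p|\lesssim(1+y)^{1-N}$.
\end{lemma}

\begin{proof}
Since $\partial_yp=-\cL v$, the difference $\pi=p-\int_y^\infty\cL v\,dy$
depends only on $(x',t)$. By \eqref{decay2}, $\nabla p\to(\nabla'\pi,0)$
uniformly as $y\to\infty$. We must show that $\nabla'\pi=0$.

By (M1), a sequence of translates $u(x',y+y_j,t)$ with $y_j\to\infty$
converges locally smoothly. The limit $U=(U',0)$ solves the Navier--Stokes
equations in $\R^3\times(-\infty,0)$ with pressure $\pi$, and has bounded
derivatives. As $U_3=0$, the function $\omega=\partial_1U_2-\partial_2U_1$
satisfies
\[
\partial_t\omega+U\cdot\nabla\omega-\Delta\omega=0 .
\]
We now argue as in \cite{KNSS}. Suppose $\sup\omega>0$. Translate along a
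maximizing sequence and pass to the limit. By the strong maximum principle we
obtain a bounded field for which $\omega$ is a positive constant. This
contradicts Stokes' formula on large horizontal discs. The same applies to
$-\omega$, so $\omega=0$.

Thus $U'$ is bounded, divergence free and curl free in $x'$, hence independent
of $x'$. Consequently $\nabla'\pi=-(\partial_t-\partial_y^2)U'$ depends only on
$t$. It vanishes by \eqref{avg}.
\end{proof}

Let $G(t,s)$, $s<t<0$, be the solution operator of the scalar problem
$\cL g=0$, $g|_{y=0}=0$, acting on bounded functions. It preserves positivity.
The next lemma says that in the normal direction it behaves like the Dirichlet
heat semigroup on a half-line, whatever the tangential velocity is.

\begin{lemma}\label{kernel}
\textup{(a)} $G(t,s)1\lesssim y/\sqrt{t-s}$.

\textup{(b)} $\int_{-\infty}^tG(t,s)\big[(1+y)^{-5/2}\big]\,ds\lesssim1$.

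\textup{(c)} Let $\delta\in(0,1)$, $R'\ge R\ge R_0(\delta)$ and
$0<t-s\le4R'^2$. Put $T=R^2+t-s$ and, for any $x_0'\in\R^2$,
\[
\rho(x')=\exp\big(-(1+|x'-x_0'|^2)^{1/2}/R'^2\big).
\]
Then for bounded $g\ge0$,
\[
\int_{\{y<8R\}}\rho\,y\,G(t,s)g\,dx\lesssim
\Big(\frac{R^2}{T}\Big)^{3/2-\delta}\int_{\R^3_+}\rho\,y\,e^{-y^2/4T}g\,dx .
\]
\end{lemma}

\begin{proof}
Choose $\mu(y)=C(1+y)^{-2}\ge|v|$. Define $h$ by $h(0)=0$ and
$h'=\exp(-2\int_0^y\mu)$. Then $h'$ decreases from $1$ to a positive limit,
and $-h''=2\mu h'$.

(a) Put $\tau=t-s$ and $\xi=Ah(y)/\sqrt\tau$. We have
\[
\cL\erf(\xi)=\erf'(\xi)\Big[\frac{\xi}{\tau}\Big(2A^2h'^2-\frac12\Big)
+\frac{A}{\sqrt\tau}(vh'-h'')\Big]\ge0
\]
if $A$ is large. Hence $G(t,s)1\le\erf(\xi)$.

(b) Define $H$ by $H(0)=0$ and
$H'(y)=\int_y^\infty(1+\eta)^{-5/2}\exp\big(\int_y^\eta\mu\big)\,d\eta$.
Then $H$ is bounded and nonnegative, and
$\cL H\ge-H''-\mu H'=(1+y)^{-5/2}$. So $H$ dominates the integral in (b).

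(c) Let $\gamma=3/2-\delta$ and $\varphi(y,T)=T^{-\gamma}h(y)e^{-y^2/4T}$.
A direct calculation gives
\[
\partial_T\varphi-\partial_y^2\varphi-\mu|\partial_y\varphi|
\ge T^{-\gamma}e^{-y^2/4T}
\Big[\mu h'+\frac{yh'-(1-\delta)h-\mu yh/2}{T}\Big].
\]
Since $yh'/h\to1$ and $\mu y\to0$, the last numerator is positive for large
$y$. For the remaining $y$ the bracket is positive if $T\ge R_0^2$.

Next, $|u\cdot\nabla\rho|+|\Delta\rho|\le C\rho/R'^2$. Therefore
\[
\Psi(x,\sigma)=e^{C(t-\sigma)/R'^2}\rho(x')\,\varphi(y,R^2+t-\sigma)
\]
satisfies $\partial_\sigma\Psi+u\cdot\nabla\Psi+\Delta\Psi\le0$ and vanishes on
the wall. As $\dv u=0$, the integral $\int\Psi(\cdot,\sigma)\,G(\sigma,s)g\,dx$
is nonincreasing in $\sigma$. Comparing $\sigma=t$ with $\sigma=s$ gives (c).
\end{proof}

\section{The periodic case}

In this section we prove Theorem~\ref{thmB}. Extend $u$ by zero to $\{y>0\}$,
and let $\langle\cdot\rangle$ denote the average over a period cell in $x'$.
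Incompressibility gives $\langle v\rangle=0$.

Fix $t_0<0$; constants in this section may depend on $t_0$. Let $\tau_0$ be
large. For $t\le t_0$ put
\[
\tau=\tau_0+t_0-t,\qquad Y=\tau^{1/4},\qquad
W=\tau^{-1/2}\exp\Big(-\frac{(y-Y)_+^2}{4\tau}\Big),
\]
\[
E(t)=\int_0^\infty\langle|u|^2\rangle W\,dy,\qquad
D(t)=\int_0^\infty\langle|\nabla u|^2\rangle W\,dy .
\]
The weight is constant near the wall, so the pressure there does not enter the
energy identity
\begin{equation}\label{en}
E'+2D=\int_0^\infty\langle|u|^2\rangle(W_t+W_{yy})\,dy
+\int_Y^\infty\big\langle v(|u|^2+2p)\big\rangle W_y\,dy .
\end{equation}

We have $W_t+W_{yy}\le0$ for $y>Y$, and $W_t+W_{yy}=W/2\tau$ for $y<Y$. Since
$u=0$ at $y=0$, the first integral in \eqref{en} is at most
$Y^2D/2\tau=\frac12\tau^{-1/2}D$.

For the second integral write $\|g(y)\|=\langle|g|^2\rangle^{1/2}$ and
$\hat p=p-\langle p\rangle$. Since $\langle v\rangle=0$, Poincar\'e's
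inequality on the cell gives
\[
\big|\big\langle v(|u|^2+2p)\big\rangle\big|\lesssim
\sup_{x'}|u|\,\|\nabla u(y)\|^2+\|\nabla u(y)\|\,\|\hat p(y)\| .
\]
In $\{y>1\}$ we have $\Delta p=-\dv(u\cdot\nabla u)$. Solve this equation for
each nonzero Fourier mode in $x'$. Polynomial growth excludes the increasing
exponentials, and we get
\[
\|\hat p(y)\|\lesssim\int_1^\infty e^{-c|y-\eta|}
\|(u\cdot\nabla u)(\eta)\|\,d\eta+\tau^Ce^{-cy}.
\]

Let $\varepsilon>0$ be small. The term $\tau^Ce^{-cy}$, the region
$|y-\eta|>\tau^\varepsilon$ and the region $y>\tau^{1/2+\varepsilon}$ each
contribute $O(\tau^{-10})$ to \eqref{en}. In what remains, $W(y)$ and $W(\eta)$
are comparable, $|W_y|\le\tau^{-1/2+\varepsilon}W$, and
$|u|\lesssim\tau^{\alpha(1/2+\varepsilon)}$. Hence the second integral in
\eqref{en} is bounded by
\[
C\tau^{-1/2+\varepsilon+\alpha(1/2+\varepsilon)}D+C\tau^{-10}.
\]
The first exponent is negative for small $\varepsilon$, because $\alpha<1$.
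Thus, as $\tau\to\infty$,
\begin{equation}\label{en2}
E'\le-(2-o(1))D+C\tau^{-10}.
\end{equation}

The Gaussian Poincar\'e inequality, applied to the odd extension about $y=Y$,
gives
\[
\int_Y^\infty|g-g(Y)|^2W\,dy\le2\tau\int_Y^\infty|g'|^2W\,dy .
\]
If $g(0)=0$, we also have
\[
\int_0^Y|g|^2W\,dy+|g(Y)|^2\int_Y^\infty W\,dy
\lesssim\tau^{3/4}\int_0^Y|g'|^2W\,dy .
\]
Together these show that $E\le(2+o(1))\tau D$.

Fix $\gamma\in(\alpha,1)$. For large $\tau_0$, \eqref{en2} now gives
$E'\le-\gamma E/\tau+C\tau^{-10}$, that is,
\[
\frac{d}{dt}\big(\tau^{-\gamma}E\big)\le C\tau^{-10-\gamma}.
\]
The growth assumption gives $E\lesssim\tau^\alpha$, so $\tau^{-\gamma}E\to0$ as
$t\to-\infty$. Integrating, we find $E(t_0)\lesssim\tau_0^{-9}$. Therefore
\[
\int_0^{\tau_0^{1/4}}\langle|u(\cdot,y,t_0)|^2\rangle\,dy
\le\tau_0^{1/2}E(t_0)\to0\qquad\text{as }\tau_0\to\infty ,
\]
and $u(\cdot,t_0)=0$.

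Finally, let $u$ be a periodic mild bounded ancient solution. Then $\nabla p$
is periodic, so $p$ is the sum of a periodic function and a term
$c(t)\cdot x'$. By \eqref{avg}, $c=0$. Normalizing $p(0,t)=0$ and using (M1),
we see that the growth assumptions hold. This proves the last assertion of
Theorem~\ref{thmB}. \qed

\section{The case of decaying normal velocity}

We now prove Theorem~\ref{thmA}. The pressure is normalized as in
Lemma~\ref{pressure}.

For $R\ge1$, let $\Sigma_R$ denote any cube of side $R^2$ in the variables
$(x',t)\in\R^2\times(-\infty,0)$. Its volume is $R^6$. The quantity to be
estimated is the dissipation per unit wall area and unit time,
\[
d(R)=\sup_{\Sigma_R}\,R^{-6}\int_{\Sigma_R}\int_0^R|\nabla u|^2\,dy\,dx'dt .
\]
We say that $P(b)$ holds if $d(R)\lesssim R^{-b}$ for $R\ge1$. By (M1) only
large $R$ matter. If $P(b)$ holds for some $b>6$, the integrals of
$|\nabla u|^2$ over an exhausting family of boxes tend to zero, and so $u=0$.
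Our aim is to reach such a $b$.

Below, $Y$ runs over $1,2,4,\dots$, and $I_Y=(Y-1,2Y-1)$. We put
\[
[g]_{R,Y}=\sup_{\Sigma_R}\Big(\frac1{R^6Y}\int_{\Sigma_R}\int_{I_Y}|g|^2\Big)^{1/2}.
\]
For $g$ as in Lemma~\ref{interp}, Jensen's inequality gives
\begin{equation}\label{interp2}
[\partial^kg]_{R,Y}\lesssim\big([g]_{R,Y}+[g]_{R,2Y}\big)^{1-\delta}.
\end{equation}

\begin{lemma}\label{cacc}
There is $\varepsilon_0>0$ such that for large $R$
\begin{equation}\label{cacc1}
d(R)\lesssim R^{-1}\!\!\sum_{\varepsilon_0R\le Y\le4R}\!\![u]_{R,Y}^2
+R^{-2}\sum_{Y\le4R}Y[p]_{R,Y}[u]_{R,Y}+R^{1-2N}.
\end{equation}
In particular $P(1)$ holds.
\end{lemma}

\begin{proof}
Let $\chi_0$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and let
\[
\varrho=\exp\Big(\frac{t-t_0-(1+|x'-x_0'|^2)^{1/2}}{R^2}\Big).
\]
Multiply the identity
\[
(\partial_t-\Delta)\tfrac12|u|^2+|\nabla u|^2
+\dv\big(u(\tfrac12|u|^2+p)\big)=0
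\]
by $\varrho\,\chi_0(y/R)$ and integrate over $t<t_0$. The first and second
derivatives of $\varrho$ are $O(\varrho/R^2)$, $u$ is bounded, and
$|v|\lesssim1/R$ for $y>R$. Hence
\[
\int_{\{y<R\}}\varrho|\nabla u|^2\lesssim
R^{-2}\int_{\{y<2R\}}\varrho\big(|u|^2+|p||u|\big)
+R^{-1}\int_{\{R<y<2R\}}\varrho|p||v| .
\]
By the no-slip condition,
\[
R^{-2}\int_{\{y<2\varepsilon_0R\}}\varrho|u|^2
\le4\varepsilon_0^2\int_{\{y<R\}}\varrho|\nabla u|^2,
\]
and this is absorbed on the left if $\varepsilon_0$ is small. Divide the other
integrals into cubes $\Sigma_R$ and layers $I_Y$, and use
$|p||v|\lesssim(1+y)^{1-2N}$. This gives \eqref{cacc1}. The bounds
$|u|\lesssim1$ and $|p|\lesssim(1+y)^{1-N}$ then give $P(1)$.
\end{proof}

In the next three lemmas we assume $P(b)$ for some $1\le b\le6$, and we write
\[
\beta=6b/7 .
\]
A cube $\Sigma_R$ lies in a cube $\Sigma_{2\max(R,Y)}$. Using this, $b\ge1$ and
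the no-slip condition, we obtain for all $R$ and $Y$
\begin{equation}\label{basic}
Y^{1/2}[\nabla u]_{R,Y}+Y^{-1/2}[u]_{R,Y}\lesssim(1+Y/R)^{5/2}R^{-b/2}.
\end{equation}

We first estimate the pressure term in \eqref{cacc1}.

\begin{lemma}\label{pterm}
There is $\kappa>2/3$, depending only on $N$, such that
\[
\sum_{Y\le4R}Y[p]_{R,Y}[u]_{R,Y}\lesssim R^{-\kappa b}.
\]
\end{lemma}

\begin{proof}
Let $S=R^{b/(2N+1)}\le R$. By \eqref{pform},
$|p|\lesssim\sum_{|k|\le2}\int_0^\infty|\partial^kv|\,dy$. On the layers with
$Y\le S$ we use \eqref{interp2} and \eqref{basic}, and on the others
\eqref{decay2}. For every $Y$ this gives
\[
[p]_{R,Y}\lesssim S^{3/2}R^{-b(1-\delta)/2}+S^{1-N}
\lesssim S^{1-N}R^{\delta b}.
\]
We also have $[p]_{R,Y}\lesssim Y^{1-N}$. By \eqref{basic}, the sum in the
lemma is therefore at most a constant times
\[
R^{-b/2}\Big(R^{\delta b}S^{1-N}\sum_{Y\le S}Y^{3/2}
+\sum_{Y>S}Y^{5/2-N}\Big)\lesssim S^{5/2-N}R^{-b/2+\delta b}=R^{-\kappa b}.
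\]
Here $\kappa=\frac{2N-2}{2N+1}-\delta$, which exceeds $2/3$ for small $\delta$
because $N>4$.
\end{proof}

For the first term in \eqref{cacc1}, the bound \eqref{basic} would only return
$P(b)$. To improve on it we remove the linear part of the pressure from the
equation for $u'$. Let $\chi(y)$ be smooth, equal to $0$ near $y=0$ and to $1$
for $y\ge1$. Put
\[
w=u'+\chi\nabla'\Phi,\qquad f=\cL w,\qquad
\Gamma(x',t)=\sum_{|k|\le2}\int_0^\infty|\partial^k\nabla v|\,dy .
\]
Then $w$ is bounded and vanishes on the wall. Since
$v=-\int_y^\infty\partial_yv\,dy$, we have
\begin{equation}\label{uw}
|u|\lesssim|w|+\Gamma .
\end{equation}

\begin{lemma}\label{source}
We have $|f|\lesssim(1+y)^{-5/2}$, and for all $R$ and $Y$
\[
[\Gamma]_{R,Y}\lesssim R^{-\beta/2},\qquad
[f]_{R,Y}\lesssim Y^{-5/2}(1+Y/R)^3R^{-\beta/2}.
\]
\end{lemma}

\begin{proof}
For $Y\le R$, \eqref{decay2}, \eqref{interp2} and \eqref{basic} give
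\[
[\partial^k\nabla v]_{R,Y}\lesssim
\min\big\{Y^{-N},\,(Y^{-1/2}R^{-b/2})^{1-\delta}\big\}.
\]
Take the geometric mean with weight $\frac{6}{7(1-\delta)}$ on the second
entry. The result is $Y^{-q}R^{-\beta/2}$, where $q\to(N+3)/7>1$ as
$\delta\to0$. So for small $\delta$ these layers contribute $O(R^{-\beta/2})$
to $\Gamma$. The layers with $Y>R$ contribute $O(R^{1-N})$, which is smaller.
This proves the estimate for $\Gamma$.

By \eqref{pform},
\[
\cL u'=-(\partial_t-\Delta)\nabla'\Phi-\nabla'\int_y^\infty u\cdot\nabla v\,dy .
\]
Consequently
\begin{align*}
f={}&\chi\,u\cdot\nabla\nabla'\Phi-\nabla'\int_y^\infty u\cdot\nabla v\,dy\\
&-(1-\chi)(\partial_t-\Delta)\nabla'\Phi+(v\chi'-\chi'')\nabla'\Phi
+2\chi'\nabla'v .
\end{align*}
The second line is supported in $y\le1$ and is $O(\Gamma)$. With
\eqref{decay2} we get
\[
|f|\lesssim\mathbf 1_{\{y\le1\}}\Gamma+(1+y)^{-3}|u|
+\int_y^\infty(1+\eta)^{-4}\big(|u|+|\nabla u|\big)(x',\eta,t)\,d\eta .
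\]
The pointwise bound on $f$ follows. Since $u$ and $\nabla u$ are bounded, we
may raise the bounds \eqref{basic} to the power $6/7$:
\[
[u]_{R,Y}+[\nabla u]_{R,Y}\lesssim Y^{3/7}(1+Y/R)^{15/7}R^{-\beta/2}.
\]
By Minkowski's inequality, with $S$ dyadic,
\[
[f]_{R,Y}\lesssim R^{-\beta/2}\sum_{S\ge Y}S^{-18/7}(1+S/R)^{15/7}
\lesssim Y^{-18/7}(1+Y/R)^{15/7}R^{-\beta/2}.
\]
This implies the stated estimate.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{gain}
Let $a(\beta)=2\beta/\max\{2,4-\beta\}$. For every $0<a<a(\beta)$, all large
$R$, and $\varepsilon_0R\le Y\le4R$,
\[
[u]_{R,Y}^2\lesssim R^{-a}.
\]
\end{lemma}

\begin{proof}
We have $a(\beta)\le\beta$. By \eqref{uw} and Lemma~\ref{source} it is thus
enough to estimate $w$. Fix $t<0$. By Lemma~\ref{kernel}(a), $G(t,s)w(s)\to0$
locally uniformly as $s\to-\infty$. So Duhamel's formula reads
\[
w(t)=\sum_{j\ge0}w_j,\qquad w_j=\int_{\{t-s\in J_j\}}G(t,s)f(s)\,ds ,
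\]
where $J_0=(0,4R^2)$ and $J_j=(4^jR^2,4^{j+1}R^2)$ for $j\ge1$. Write
$\lambda=2^j$ and $R'=\lambda R$. We prove two bounds for $w_j$ on the layer
$I_Y$, where $y$ is comparable to $R$ and less than $8R$.

The first is pointwise. On this layer
\begin{equation}\label{mass}
m_j:=\int_{\{t-s\in J_j\}}G(t,s)\big[(1+y)^{-5/2}\big]\,ds\lesssim\lambda^{-1}.
\end{equation}
For $j=0$ this is Lemma~\ref{kernel}(b). For $j\ge1$ we apply (b) up to time
$t-R'^2$, and then (a). Since $|f|\lesssim(1+y)^{-5/2}$, it follows that
\begin{equation}\label{first}
|w_j|\lesssim\lambda^{-1}.
\end{equation}

The second bound is in the mean. As $G$ preserves positivity, the
Cauchy--Schwarz inequality gives
\[
|w_j|^2\le m_jg_j,\qquad
g_j=\int_{\{t-s\in J_j\}}G(t,s)\big[(1+y)^{5/2}|f(s)|^2\big]\,ds .
\]
Let $Q\subset\R^2$ be a square of side $R^2$ with centre $x_0'$. We apply
Lemma~\ref{kernel}(c), in which $T$ is comparable to $R'^2$, and then
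Lemma~\ref{source} at the scale $R'$:
\begin{align*}
R\int_{Q\times I_Y}g_j\,dx
&\lesssim\lambda^{-3+2\delta}R'^6\sum_{S\ \mathrm{dyadic}}
S^{9/2}e^{-cS^2/R'^2}[f]_{R',S}^2\\
&\lesssim\lambda^{-3+2\delta}R'^{\,6-\beta}.
\end{align*}
The volume of $Q\times I_Y$ is comparable to $R^5$. Using \eqref{mass}, we
obtain
\begin{equation}\label{second}
\frac1{|Q\times I_Y|}\int_{Q\times I_Y}|w_j|^2\,dx
\lesssim\lambda^{2+2\delta-\beta}R^{-\beta}.
\end{equation}

Put $\vartheta=a/\beta$. Then $0<\vartheta<1$ and $\vartheta(4-\beta)<2$. Take
the geometric mean of \eqref{second}, with weight $\vartheta$, and the square
of \eqref{first}. The mean of $|w_j|^2$ over $Q\times I_Y$ is then at most
\[
C\lambda^{-2+\vartheta(4+2\delta-\beta)}R^{-a}.
\]
For small $\delta$ the exponent of $\lambda$ is negative, so the square roots
can be summed over $j$. The resulting bound is uniform in $t$ and $Q$, and
hence $[w]_{R,Y}^2\lesssim R^{-a}$.
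\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Insert Lemmas~\ref{pterm} and~\ref{gain} into \eqref{cacc1}, and recall that
$2N-1>7$. For $1\le b\le6$ we find that $P(b)$ implies $P(b')$ for every
\[
b'<F(b):=\min\{1+a(6b/7),\ 2+\kappa b,\ 7\}.
\]

We claim that $F(b)>b$ on $[1,6]$. The inequality $2+\kappa b>b$ holds because
$\kappa>2/3$. If $\beta=6b/7\ge2$, then $1+a(\beta)=1+6b/7>b$. If $\beta\le2$,
the inequality $1+a(\beta)>b$ reads
\[
\frac{4+\beta}{4-\beta}>\frac{7\beta}6,\qquad\text{or}\qquad
7\beta^2-22\beta+24>0 .
\]
This quadratic has negative discriminant, which proves the claim.

Since $F$ is continuous, $F(b)-b$ has a positive lower bound on $[1,6]$.
Starting from $P(1)$, we reach $P(b)$ with some $b>6$ in finitely many steps.
Then
\[
\int_{-R^2}^0\int_{(-R^2/2,R^2/2)^2}\int_0^R|\nabla u|^2\,dy\,dx'dt
\lesssim R^{6-b}\to0\qquad\text{as }R\to\infty .
\]
Hence $\nabla u=0$, and the no-slip condition gives $u=0$.
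\end{proof}

\end{document}
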